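\documentclass[aps,pra,nofootinbib,preprint,amsmath,amssymb,floatfix]{revtex4-2}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Below and above the Schwinger critical field: the largest quantum vacuum delay of a gamma-ray burst}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A magnetic field makes the quantum vacuum refractive, and it has been proposed that this delays gamma-ray bursts (GRB) by hours or more. The same field also absorbs gamma rays through pair creation. We determine the largest delay that an arbitrary slowly varying field, of strength at most $B_m$, can produce on a path of length $D$ which transmits photons of energy $E$. The treatment is of first order in the fine structure constant, with no expansion in the field strength or the photon energy. We derive an explicit upper bound whose leading term is proportional to $D(m/E)^2$, where $m$ is the electron mass. For strong fields a uniform field almost parallel to the ray attains the bound, up to a small explicit remainder. For all field strengths we obtain the maximal delay asymptotically in the limit of long paths. The 10 TeV photons from GRB 221009A limit the low-frequency vacuum delay along their path to $0.18$ ms for $B_m=10^8$ Tesla, and to $0.23$ s for every subcritical field. Up to a fixed factor the same limits hold for spectrally averaged delays at any energy. We discuss the consequences for tests of Lorentz invariance violation (LIV).
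\end{abstract}
\maketitle

\section{Introduction}

In an external magnetic field the vacuum of quantum electrodynamics (QED) acts as a birefringent medium \cite{HE,Schwinger,Toll,Adler}. The scale of the effect is set by the critical field $B_{\rm crit}=m^2/|e|=4.41\times10^9$ Tesla. Brevik, Chaichian and Tureanu \cite{BCT} applied the weak-field, low-frequency refractive index to GRB. For $10^6$ Tesla extending over 3 Gpc they obtained a delay of $8.7\times10^6$ s, and for a path through $10^4$ magnetars a range of $8.7\times(10^2-10^{18})$ s.\footnote{The first figure is quoted in Ref.~\cite{BCT} as 2.4 hours, but equals about 100 days. The index used there for the numerical estimates also exceeds the standard one by a factor $\pi$. Neither point matters below.} They suggested that such delays can explain the lag of photons behind neutrinos without LIV.

The delay near a single neutron star has been studied in more detail. The complete one-loop indices give differential delays approaching a microsecond \cite{Denisov,AbuAjamieh}. Ray tracing is considered in Ref.~\cite{Porto}, phase velocities at finite frequency and density in Ref.~\cite{Romero}, and axion clouds in Ref.~\cite{axion}. Estimates for ordinary cosmic media can be found in Refs.~\cite{Bombelli,BCO}. All these works prescribe the field or the medium. They therefore leave open how large the delay can be when, as Ref.~\cite{BCT} stresses, the fields on the path are unknown.

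We answer this question by using the fact that the gamma rays arrive. Transparency to one-photon pair creation is a classical constraint on pulsar models \cite{Sturrock,Story}. Its connection with refraction goes back to Toll \cite{Toll,Erber}, and has been applied to cosmic photon backgrounds \cite{Dobrynina,ontime}. To our knowledge the maximum of the delay over all transparent magnetic configurations has not been determined before. Our results are the following.

\noindent{\it i)} The delay in an arbitrary field, below or above $B_{\rm crit}$, obeys the explicit inequality (\ref{main}). The main step is a lower bound on the exact Landau-level absorption coefficient, valid for both polarizations at every energy above the second pair threshold.

\noindent{\it ii)} The inequality is sharp. The maximal delay is given by Eq.~(\ref{exact}) for strong fields, and asymptotically by Eq.~(\ref{asymptotic}) for all fields.

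\noindent{\it iii)} The restriction to low frequencies can be removed, Eq.~(\ref{allenergies}). Numerical limits for GRB 221009A are given in Table~\ref{table}.

We set $\hbar=c=1$ and $e^2=\alpha$. Throughout, the background is a static magnetic field, which varies slowly enough to be treated as locally constant. The photon dispersion relation is taken to first order in $\alpha$, along the unperturbed ray. No further approximation enters the inequalities.

\section{Basics}

Let a photon of energy $\omega$ move at an angle $\theta$ to the field, and define
\begin{equation}
b=\frac{B}{B_{\rm crit}},\quad w=\frac{\omega\sin\theta}{m},\quad \chi=bw,\quad x=\frac{w^2}{2b},\quad \rho=\sqrt{1+2b}.
\end{equation}
The modes $i=\parallel,\perp$ have their electric vector in, or normal to, the plane of the ray and the field. (Our $n_\parallel$ is called $n_\perp$ in Ref.~\cite{BCT}.) We write their real refractive indices and absorption coefficients as
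\begin{equation}
n_i-1=\sin^2\theta\,F_i(w^2,b),\qquad \kappa_i=\frac{\alpha m^2}{\omega}K_i(w,b).
\end{equation}

We take three results from the literature. The first is the proper-time formula \cite{Adler,Tsai}, valid for $w^2<4$:
\begin{equation}
F_i=\frac{\alpha}{4\pi}\int_0^\infty\frac{d\xi}{\xi}\int_0^1d\nu\,N_i\,e^{-(\xi-w^2H)/b},\qquad
H=\frac{\xi(1-\nu^2)}{4}-\frac{\cosh\xi-\cosh\nu\xi}{2\sinh\xi}. \label{proper}
\end{equation}
Here $N_\parallel=N_1-N_0$ and $N_\perp=N_0-N_2$, with
\begin{gather}
N_0=\frac{\xi}{\sinh\xi}(\cosh\nu\xi-\nu\sinh\nu\xi\coth\xi),\nonumber\\
N_1=\xi(1-\nu^2)\coth\xi,\qquad N_2=\frac{2\xi(\cosh\xi-\cosh\nu\xi)}{\sinh^3\xi}.
\end{gather}

The second is the sum over the Landau levels $(j,l)$ of the created pair \cite{Toll,Klepikov,DH}:
\begin{align}
K_\parallel&=\frac bw\sum_{j,l}\frac1p\Big[(\epsilon_j\epsilon_l+1-p^2)(I_{j,l}^2+I_{j-1,l-1}^2)-4b\sqrt{jl}\,I_{j,l}I_{j-1,l-1}\Big],\label{Kpar}\\
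K_\perp&=\frac bw\sum_{j,l}\frac1p\Big[(\epsilon_j\epsilon_l+1+p^2)(I_{j-1,l}^2+I_{j,l-1}^2)-4b\sqrt{jl}\,I_{j-1,l}I_{j,l-1}\Big].\label{Kperp}
\end{align}
In these formulas
\begin{equation}
p^2=\frac{w^2}{4}-1-(j+l)b+\frac{(j-l)^2b^2}{w^2},\qquad \epsilon_j=\sqrt{1+p^2+2bj}, \label{p}
\end{equation}
and the sums run over the open channels, for which $p^2>0$ and $|j-l|<x$. The Laguerre functions are
\begin{equation}
I_{j,l}=I_{l,j}=(-1)^l\sqrt{l!/j!}\;x^{(j-l)/2}e^{-x/2}L_l^{j-l}(x),\qquad j\ge l\ge0,
\end{equation}
and they vanish when an index is negative. The thresholds are $w=2$ for the $\parallel$ mode and $w=1+\rho$ for the $\perp$ mode.

The third is Toll's dispersion relation \cite{Toll,Erber},
\begin{equation}
F_i(w^2,b)=\frac{\alpha}{\pi}\,{\rm P}\!\int_2^\infty\frac{K_i(w',b)\,dw'}{w'(w'^2-w^2)}. \label{KK}
\end{equation}

We need some elementary properties of the static indices. Put $g_i=\int_0^1N_i\,d\nu$ and $a_n=\pi n$, $n\ge1$. Integration and expansion in partial fractions give
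\begin{equation}
g_0=\frac{\coth\xi}{\xi}-\frac1{\sinh^2\xi}=\sum_n\frac{4a_n^2}{(\xi^2+a_n^2)^2},\qquad g_\parallel=\frac23\xi\coth\xi-g_0,\qquad g_\perp=-\xi g_0'.
\end{equation}
With $r_n=a_n^2/(\xi^2+a_n^2)$ this becomes
\begin{equation}
\frac{g_\parallel}{\xi^2}=\sum_n\left[\frac{4r_n}{3a_n^2}+\frac{4(r_n+r_n^2)}{a_n^4}\right],\qquad \frac{g_\perp}{\xi^2}=\sum_n\frac{16r_n^3}{a_n^4}.
\end{equation}
Term by term, $0<g_\perp<g_\parallel$ and $1-3\xi^2/2\pi^2\le45g_\parallel/14\xi^2\le1$. Moreover $g_\parallel\le2\xi/3$. This inequality is equivalent to $\sinh\xi\cosh\xi-\xi\ge\frac23\xi^2e^{-\xi}\sinh\xi$, and $\frac23\xi^3$ lies between the two sides. Hence $F(b)\equiv F_\parallel(0,b)$ increases with $b$, exceeds $F_\perp(0,b)$, and satisfies
\begin{equation}
c_0b^2(1-b^2)\le F(b)\le\min\left\{c_0b^2,\frac{\alpha b}{6\pi}\right\},\qquad c_0=\frac{7\alpha}{90\pi}. \label{Fbounds}
\end{equation}

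Along the ray the two-component amplitude obeys
\begin{equation}
\frac{d\psi}{ds}=\sum_i\left[{\rm i}\omega(n_i-1)-\frac{\kappa_i}{2}\right]\Pi_i(s)\,\psi, \label{transport}
\end{equation}
where $\Pi_i$ are the projectors on the local modes. For $\omega<2m$ the transfer matrix $U$ is unitary. The delay matrix $-{\rm i}U^\dagger\partial_\omega U$ is then an integral of Hermitian matrices with eigenvalues $\partial_\omega[\omega(n_i-1)]$. The low-frequency delay of any polarization is therefore at most
\begin{equation}
\tau_0=\int_0^D F(b)\sin^2\theta\,ds, \label{tau0}
\end{equation}
with equality for the $\parallel$ mode in a field of fixed direction. This is the quantity estimated in Ref.~\cite{BCT}.

Finally we introduce
\begin{equation}
h(u)=u-(1-u^2)\artanh u=\sum_{n\ge0}\frac{2u^{2n+3}}{(2n+1)(2n+3)},\qquad S(w)=\frac{w^2}{2}\,h\!\left(\frac2w\right) \label{S}
\end{equation}
for $w\ge2$, and put $S=2$ for $w<2$. The ratio $S/b$ is the known exponent of the averaged weak-field pair creation rate \cite{Baring,BK,Story}. The series shows that, as $w$ grows from 2 to $\infty$, $S$ decreases from 2 to 0 and $wS$ decreases from 4 to $8/3$.

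\section{Applications}

\subsection{Absorption of photons at arbitrary field strength and energy}

The usual asymptotic rates are not sufficient for our purpose. They are averages over the Landau thresholds and hold in limited ranges, whereas an arbitrary field can take any values of $w$ and $b$. We shall show that for all $b>0$ and $w>1+\rho$ the function $K=\min(K_\parallel,K_\perp)$ satisfies
\begin{equation}
K\ge\begin{cases}3\times10^{-6}\,\chi^2\,e^{-S(w/\rho)/b},&\chi\le1,\\ 10^{-7},&\chi>1.\end{cases} \label{opacity}
\end{equation}
The constants are crude, but they will have little effect on the delay.

We begin with a single Laguerre function $I=I_{j,l}$. Put
\begin{gather}
J=j+\tfrac12,\quad J'=l+\tfrac12,\quad \sigma=J+J',\quad d=j-l,\nonumber\\
\Delta=\sqrt{x^2-2\sigma x+d^2},\qquad u=\Delta/x,\qquad y=d/x.
\end{gather}
Assume $\Delta^2>0$ and $|y|<1$, which implies $x>\sigma$. Define
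\begin{equation}
A=\Delta-J\ln\frac{x+d+\Delta}{x+d-\Delta}-J'\ln\frac{x-d+\Delta}{x-d-\Delta}
=\frac x2\sum_\pm\int_0^u\frac{(u^2-t^2)(1\pm y)}{(1\pm y)^2-t^2}\,dt. \label{A}
\end{equation}
Let a dot denote $x\,d/dx$ at fixed $j,l$. Then $\dot A=\Delta$, and the Laguerre equation reads $\ddot I=\Delta^2I/4$. Since $I$ is positive and decaying at infinity, convexity in $\ln x$ keeps it positive in the whole region considered.

Compare $I$ with $v=(\Delta+\gamma)^{-1/2}e^{-A/2}$, where $\gamma>0$ is a constant. We have
\begin{equation}
\frac{\ddot v}{v}-\frac{\Delta^2}{4}=\frac{1}{2(\Delta+\gamma)}\left[-\gamma\dot\Delta+\frac{3\dot\Delta^2}{2(\Delta+\gamma)}-\ddot\Delta\right].
\end{equation}
The product $\Delta\dot\Delta=x(x-\sigma)$ increases, so $-\ddot\Delta\le\dot\Delta^2/\Delta$. The ratio $\dot\Delta/\Delta=[x/(x-\sigma)]\,[1-4JJ'/(x-\sigma)^2]^{-1}$ decreases. Choose $\gamma$ equal to the value of $5\dot\Delta/2\Delta$ at the point $x$ of interest, so that $\gamma\le5/2u^2$. Then $\ddot v\le\Delta^2v/4$ from that point onward. The Wronskian $\dot Iv-I\dot v$ thus increases to zero, and $I/v$ decreases to its limit at infinity. There $A=x-\sigma-J\ln(x/J)-J'\ln(x/J')+o(1)$, and so
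\begin{equation}
\lim_{x\to\infty}\frac{I^2}{v^2}=\frac{(J/{\rm e})^J(J'/{\rm e})^{J'}}{j!\,l!}\ge\frac1{2\pi}.
\end{equation}
The last step holds because $j!\,({\rm e}/J)^J$ increases to $\sqrt{2\pi}$, by concavity of the logarithm and Stirling's formula. We have obtained
\begin{equation}
I_{j,l}^2\ge\frac{e^{-A}}{2\pi xu\,[1+5/(2xu^3)]}. \label{Laguerre}
\end{equation}
At $y=0$ the exponent is $A=xh(u)$. For $y\ne0$, split the integrand of Eq.~(\ref{A}) into partial fractions and average over the sign of $y$. This gives
\begin{equation}
A\le\frac{xh(u)}{1-y^2/(1-u)^2}. \label{Abound}
\end{equation}

We return to the sums. By the Cauchy--Schwarz inequality, $\epsilon_j\epsilon_l\ge1+p^2+2b\sqrt{jl}$. The summand of Eq.~(\ref{Kpar}) is therefore at least $2I_{j,l}^2/p$. That of Eq.~(\ref{Kperp}) is at least $4(I_{j-1,l}^2+I_{j,l-1}^2)$, since $1+p^2\ge2p$. Keeping only $I_{0,0}^2=e^{-x}$, which occurs in both sums for $w>1+\rho$, and using $p<w/2$, we get
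\begin{equation}
K\ge2e^{-x}/x. \label{lowest}
\end{equation}
More generally, Eq.~(\ref{p}) reads $1+p^2=(w^2/4)(u^2+2/x)$. If $u>u_0\equiv2/w$ and $|y|<1$, the channel $(j,l)$ is open. So is whichever of $(j+1,l)$ and $(j,l+1)$ increases $|d|$, since it has $1+p^2\ge w^2u^2/4$. Thus $I_{j,l}^2$ occurs in both lower bounds with a coefficient of at least $2/\sqrt{1+p^2}$, and
\begin{equation}
K\ge\sum_{u>u_0,\ |y|<1}\frac{e^{-A}}{\pi x^2u\sqrt{u^2+2/x}\;[1+5/(2xu^3)]}. \label{master}
\end{equation}
At fixed $d$ the values of $u^2$ form a ladder, which descends from $(1-|y|)^2-2/x$ in steps of $4/x$.

Note that $xu_0^3=4/\chi$. Define $Z=\max(4/\chi,4)$ and $u_1=(Z/x)^{1/3}\ge u_0$. We retain only terms with $u>u_1$, for which the square bracket in Eq.~(\ref{master}) is at most $13/8$. There are three cases.

\noindent{\it a) $u_1\le1/2$.} Then $x\ge32$. We keep the terms with
\begin{equation}
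|y|\le\frac1{3\sqrt Z}\le\frac16,\qquad u_1^2<u^2\le u_1^2\left(1+\frac2Z\right)\le\frac38.
\end{equation}
There are at least $x/(3\sqrt Z)$ values of $d$. Each ladder starts above $3/8$, and has at least $\lfloor1/(2u_1)\rfloor\ge1/(4u_1)$ points in the window. Since $dh/d(u^2)=\artanh u$ is convex in $u$,
\[
xh(u)-xh(u_1)\le\frac{2}{u_1}\artanh\big(\sqrt{3/2}\,u_1\big)\le4\artanh\sqrt{3/8}<2.86 .
\]
Also $xh(u)\le xu^3<1.84Z$ and $y^2/(1-u)^2<0.74/Z$, so Eq.~(\ref{Abound}) gives $A-xh(u)<1.68$. Hence $e^{-A}>10^{-2}e^{-xh(u_1)}$. Because $2/x\le u_1^2/4$, each denominator is below $9x^2u_1^2$. Altogether
\begin{equation}
K\ge\frac{10^{-2}}{108}\,Z^{-3/2}e^{-xh(u_1)}.
\end{equation}
For $\chi\le1$ we have $xh(u_1)=S(w)/b$, and $K\ge10^{-5}\chi^{3/2}e^{-S(w)/b}$. For $\chi>1$ we have $xh(u_1)\le4$, and $K\ge2\times10^{-7}$.

\noindent{\it b) $u_1>1/2$ and $u_1^2<1-2/x$.} We keep one term, with $d=0$ and $u_1^2<u^2\le u_1^2+4/x$. Its denominator is at most $13\pi x^2/8$.

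For $\chi\le1$ we have $x<32/\chi$, $xu^2\le2/b+4$ and $2/u\ge w/\rho$. Therefore $A=\frac12xu^2S(2/u)\le S(w/\rho)/b+4$, which gives $K\ge3.4\times10^{-6}\chi^2e^{-S(w/\rho)/b}$.

For $\chi>1$ we have $x=4/u_1^3$ and $A\le xu^3\le4(1+u_1)^{3/2}$, so that $K\ge u_1^6\exp[-4(1+u_1)^{3/2}]/(26\pi)$. The logarithm of this expression is concave in $u_1$. At both endpoints, $u_1=1/2$ and $u_1=1$, the expression exceeds $1.2\times10^{-7}$.

\noindent{\it c) $u_1>1/2$ and $u_1^2\ge1-2/x$.} Now $x\le xu_1^2+2$, and we use Eq.~(\ref{lowest}). For $\chi\le1$ we have $x\le2/b+2$, hence $w\le2\rho$ and $S(w/\rho)=2$. With $x<32/\chi$ this gives $K\ge(\chi/16)e^{-2}e^{-S(w/\rho)/b}$. For $\chi>1$ we have $x\le4/u_1+2<10$, and $K\ge9\times10^{-6}$.

This completes the proof of Eq.~(\ref{opacity}).

\subsection{The delay in an arbitrary magnetic field}

Let the strength and direction of the field be arbitrary functions of $s$, subject only to $b\le b_m=B_m/B_{\rm crit}$. Suppose that a photon of energy $E$, in some polarization state, crosses the path with probability at least $e^{-\eta}$. Equation (\ref{transport}) gives $d|\psi|^2/ds\le-\kappa|\psi|^2$ with $\kappa=\min_i\kappa_i(E)$. However the polarization evolves, we therefore have
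\begin{equation}
\int_0^D\kappa\,ds\le\eta. \label{depth}
\end{equation}
For a free parameter $\Lambda>0$ define
\begin{equation}
w_\Lambda(b)=\begin{cases}\rho\,S^{-1}(\Lambda b),&\Lambda b<2,\\ 1+\rho,&\Lambda b\ge2,\end{cases} \label{wL}
\end{equation}
and divide the path according to the local value of $w=E\sin\theta/m$.

Where $w\le w_\Lambda(b)$, the integrand of Eq.~(\ref{tau0}) is at most $(m/E)^2F(b)w_\Lambda^2(b)$. Elsewhere $w>1+\rho$ and $S(w/\rho)/b\le\Lambda$, so Eq.~(\ref{opacity}) applies. For $\chi\le1$ we use $F\sin^2\theta\le c_0\chi^2m^2/E^2$, and for $\chi>1$ we use $F\sin^2\theta\le F(b_m)$. The result is
\begin{equation}
\frac{F\sin^2\theta}{\kappa}\le\begin{cases}10^4e^\Lambda/E,&\chi\le1,\\ 10^7F(b_m)E/(\alpha m^2),&\chi>1.\end{cases}
\end{equation}
Integrating and using Eq.~(\ref{depth}), we arrive at our main inequality. {\it For every field satisfying the above conditions and every $\Lambda>0$,}
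\begin{equation}
\boxed{\;\tau_0\le\frac{m^2}{E^2}\int_0^DF(b)\,w_\Lambda^2(b)\,ds+R,\qquad
R=\eta\left[\frac{10^4e^\Lambda}{E}+\frac{10^7F(b_m)E}{\alpha m^2}\right].\;} \label{main}
\end{equation}
The remainder $R$ does not depend on $D$. It is built from microscopic times, so $\Lambda$ can be taken large.

Let $\tau_{\max}$ be the supremum of $\tau_0$ over all admissible fields at given $D$, $E$, $\eta$ and $b_m$. Then
\begin{equation}
\tau_{\max}\le D\frac{m^2}{E^2}M_\Lambda+R,\qquad M_\Lambda=\sup_{b\le b_m}F(b)w_\Lambda^2(b). \label{global}
\end{equation}
For $\Lambda b\ge2$ the function $Fw_\Lambda^2=F(1+\rho)^2$ increases with $b$. For $\Lambda b<2$ it has the increasing majorant
\begin{equation}
Fw_\Lambda^2\le\frac{c_0\rho^2}{\Lambda^2}\,[wS(w)]^2_{\,w=S^{-1}(\Lambda b)}\le\frac{16c_0}{\Lambda^2}\left(1+\frac4\Lambda\right). \label{weak}
\end{equation}

In an expanding universe the local photon energy is $(1+z)E$, and each element of the delay is stretched by $1+z$. Inserting these factors in the pointwise estimates shows that Eq.~(\ref{main}) remains true. Here $E$ is the observed energy, $D$ is the light travel time, and the second term of $R$ is multiplied by $(1+z)^2$ at the source.

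\subsection{The fields which give the largest delay}

Take a uniform field $b=b_m$, with $\sin\theta$ just below $(1+\rho)m/E$, which we assume to be less than one. A $\perp$ photon of energy $E$ is then below its threshold, so the field is admissible. Its delay coincides with the leading term of Eq.~(\ref{global}) whenever $\Lambda b_m\ge2$ and $F(1+\rho)^2$ at $b_m$ exceeds the last member of Eq.~(\ref{weak}). For $\Lambda=40$, Eq.~(\ref{Fbounds}) shows that $b_m\ge0.06$ is enough. In this range
\begin{equation}
0\le\tau_{\max}-D\,\frac{m^2}{E^2}\,F(b_m)\left(1+\sqrt{1+2b_m}\right)^2\le R. \label{exact}
\end{equation}

In weaker fields the photon can pass far above threshold, and we need an upper bound on the absorption. A pointwise one does not exist, because of the factors $1/p$. An integrated one follows by taking the inverse Laplace transform of the dispersion relation, as in the sum rules of Ref.~\cite{SVZ}.

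Since $\tanh\nu\xi\ge\nu\tanh\xi$, we have $N_0\le\xi(1-\nu^2)\cosh\nu\xi/\sinh\xi\le N_1$. Thus $d\mu=\frac14N_\parallel e^{-\xi/b}\,d\nu\,d\xi/\xi$ is a positive measure. Since $\sinh\nu\xi\le\nu\sinh\xi$, the function $H$ decreases in $\nu$, and
\[
0=H(\xi,1)\le H\le H(\xi,0)=\xi/4-\tfrac12\tanh(\xi/2).
\]
The last expression increases with $\xi$. For $w^2\le0$, both Eq.~(\ref{proper}) and Eq.~(\ref{KK}) are Laplace transforms. By uniqueness, the image of $\mu$ under $q=H/b$ has the density $\int K_\parallel(w')e^{-qw'^2}dw'/w'$. Integrating this density over $q>q_0\equiv H(\xi_0,0)/b$, we find
\begin{equation}
\int_2^\infty K_\parallel(w')\,e^{-q_0w'^2}\frac{dw'}{w'^3}=\mu\{H>bq_0\}\le\mu\{\xi>\xi_0\}\le\frac7{90}\int_{\xi_0}^\infty\xi e^{-\xi/b}d\xi.
\end{equation}
For given $w>2$ choose $\xi_0=2\artanh(2/w)$. Then $\xi_0-bq_0w^2=S(w)$, and therefore
\begin{equation}
\int_2^wK_\parallel(w',b)\frac{dw'}{w'^3}\le\frac{7b^2}{90}\left(1+\frac{\xi_0}{b}\right)e^{-S(w)/b}. \label{sumrule}
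\end{equation}
The function $S$ is the same as in Eq.~(\ref{opacity}).

We can now determine the maximal delay for every $b_m$. {\it Let $L=\ln[\alpha m^2D/(\eta E)]$ tend to infinity, with $E^2/m^2\le e^L/L$. Then, uniformly in $b_m$ and $E$,}
\begin{equation}
\tau_{\max}=D\,F(b_m)\,\min\left\{1,\frac{m^2}{E^2}w_L^2(b_m)\right\}\left[1+O\!\left(\frac{\ln L}{L}\right)\right]. \label{asymptotic}
\end{equation}

To prove this, put $\bar w(t)=S^{-1}(t)$ for $t<2$ and $\bar w(t)=2$ otherwise. The function $\bar w$ is nonincreasing and $t\bar w(t)$ is increasing, so a relative change of $t$ causes at most the same relative change of $\bar w$. Let $|\Lambda-L|\le3\ln L$. For $b\ge3/L$ we have $w_\Lambda=w_L=1+\rho$. For $b\le3/L$ we have $w_\Lambda=\bar w(\Lambda b)$ and $F=c_0b^2$, both with relative error $O(1/L)$. It follows that $w_\Lambda=w_L$ and $M_\Lambda=F(b_m)w_L^2(b_m)$, with relative error $O(\ln L/L)$. It also follows that $M_\Lambda\ge{\rm const}\times\alpha/L^2$.

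For the upper bound take $\Lambda=L-3\ln L$. Then
\[
R\le D\,(m/E)^2\left[10^4\alpha/L^3+10^7F(b_m)/L\right],
\]
which is of relative order $1/L$ in Eq.~(\ref{global}). Together with the obvious inequality $\tau_0\le DF(b_m)$, this bounds $\tau_{\max}$ from above as claimed.

For the lower bound take a uniform field $b=b_m$, with $\Lambda=L+\ln L$ and $w_2=\bar w(\Lambda b)$. If $w_2\le2(1+1/L)$, then $w_\Lambda=(1+\rho)[1+O(1/L)]$. The configuration below the $\perp$ threshold then suffices, with $\theta=\pi/2$ if $E<(1+\rho)m$.

If $w_2>2(1+1/L)$, we apply Eq.~(\ref{sumrule}) at $w=w_2$. Here $bw_2\le4/\Lambda$ and $\xi_0/b=\Lambda\xi_0/S(w_2)=O(L\ln L)$. With $w_1=\min(w_2,E/m)$, the interval $[(1-1/L)w_1,w_1]$ must contain a point $w$ at which
\begin{equation}
K_\parallel(w,b)\le Lw_1^2\,\frac{7b^2}{90}\left(1+\frac{\xi_0}{b}\right)e^{-\Lambda}=O\!\left(\frac{\ln L}{L}\right)e^{-L}\le e^{-L}.
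\end{equation}
At $\sin\theta=wm/E$ the optical depth of a $\parallel$ photon is at most $\eta$, and the delay is $DF(b_m)w^2m^2/E^2$. This proves Eq.~(\ref{asymptotic}).

The formula contains three regimes. For $Lb_m\ll m/E$ absorption is irrelevant, and we recover the law $\tau=c_0b_m^2D$ on which Ref.~\cite{BCT} is based. For $m/E\ll Lb_m\ll1$ the delay saturates at
\begin{equation}
\tau_{\max}\simeq\frac{7\alpha}{90\pi}\,D\left(\frac{8m}{3LE}\right)^2, \label{plateau}
\end{equation}
which does not depend on the allowed field strength. For $Lb_m>2$ it grows again, as in Eq.~(\ref{exact}).

\subsection{The delay of photons of arbitrary energy}

So far the delayed photons had low frequency. According to Eq.~(\ref{KK}), the phase acquired by the mode $i$ at any frequency is
\begin{equation}
\Phi_i(\omega)=\omega\int_0^D(n_i-1)\,ds=\omega\,{\rm P}\!\int\frac{\omega'^2\,d\lambda_i(\omega')}{\omega'^2-\omega^2},\qquad
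d\lambda_i=\frac{d\omega'}{\pi\omega'^2}\int_0^D\kappa_i(\omega')\,ds.
\end{equation}
The measure $\lambda_i$ is positive. Its total mass is the static delay of the mode, and so is at most $\tau_0$.

The group delay $\Phi_i'$ can be singular at the Landau thresholds. A pulse, however, is delayed by the average $\bar\tau_i=\int W\Phi_i'\,d\omega\equiv-\int W'\Phi_i\,d\omega$ over the normalized spectrum $W$ of its detected photons. Extending $W$ to an even function, we have
\begin{equation}
\bar\tau_i=\int k\,d\lambda_i,\qquad k(\omega')=-\frac{\omega'^2}{2}\,{\rm P}\!\int_{-\infty}^\infty\frac{W'(\omega)\,d\omega}{\omega'-\omega}.
\end{equation}
For a smooth spectrum of compact support, $k$ is continuous and tends to 1 at infinity. Hence $|\bar\tau_i|\le\tau_0\sup|k|$. The factor $\sup|k|$ depends on the shape of the spectrum but not on its energy scale.

As an explicit example take $W=(16/3\pi\Omega)(1-\omega^2/\Omega^2)^{3/2}$ for $\omega<\Omega$. With $Y=\omega'/\Omega$ the integral gives $k=8Y^4-4Y^2$ for $Y\le1$, and $k=4Y^2(Y-\sqrt{Y^2-1})^2$ for $Y\ge1$. Consequently
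\begin{equation}
-\tfrac12\tau_0\le\bar\tau_i\le4\tau_0 \label{allenergies}
\end{equation}
for every cutoff energy $\Omega$ and every field strength.

These bounds apply to each mode when the polarization axes are fixed or are followed adiabatically. For arbitrary mixing, Eq.~(\ref{transport}) gives $\arg\det U=\Phi_\parallel+\Phi_\perp$. They then apply to the delay defined by the mean of the two eigenphases of $U$.

\subsection{GRB 221009A, and remarks on magnetars}

LHAASO detected photons above 10 TeV from GRB 221009A, at redshift $z=0.151$ \cite{LHAASO}. The light travel time satisfies $D\le H_0^{-1}\ln(1+z)<6.5\times10^{16}$ s for $H_0\ge67$ km\,s$^{-1}$Mpc$^{-1}$. One 10 TeV photon per square kilometre corresponds to an isotropic energy of $10^{47}$ erg. An attenuation by $e^{-30}$ would thus require $10^{60}$ erg at the source, about $10^5$ times the energy of the burst. We may safely take $\eta=30$.

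With $E=10$ TeV and $\Lambda=40$ we have $Dm^2/E^2\le170$ s. The first term of $R$ is $4.7\times10^{-6}$ s, and the second is $1.0\times10^{-5}F(b_m)/\alpha$ seconds. Equations (\ref{Fbounds}), (\ref{global}) and (\ref{weak}) then give Table~\ref{table}. In its first two rows $wS(w)$ equals $2.67$ and $2.92$, respectively. The asymptotic formula (\ref{asymptotic}) is not used for these numbers.

\begin{table}[h]
\caption{Upper limits on the delay $\tau_0$ along the path of the TeV photons from GRB 221009A. Both columns use the upper bound (\ref{Fbounds}) for $F$.}\label{table}
\begin{ruledtabular}
\begin{tabular}{lcc}
Largest field $B_m$ & Ignoring absorption & From Eq.~(\ref{main})\\ \hline
$10^6$ Tesla & $6\times10^{5}$ s & $1.5\times10^{-4}$ s\\
$10^8$ Tesla & $6\times10^{9}$ s & $1.8\times10^{-4}$ s\\
$B_{\rm crit}$ & $1.2\times10^{13}$ s & $0.23$ s\\
$10^{11}$ Tesla & $6\times10^{14}$ s & $91$ s\\
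\end{tabular}
\end{ruledtabular}
\end{table}

The parameters of Ref.~\cite{BCT} are $B_m=10^6$ Tesla, $D=3\times10^{17}$ s and $E=100$ GeV. With $\eta=30$ and $\Lambda=45$ we obtain $\tau_0<5.1$ s, in place of $8.7\times10^6$ s. The transverse field assumed there is opaque. By Eq.~(\ref{opacity}), the mean free path in it is below 110 m at 100 GeV, and also at 1 GeV.

For an individual magnetar no transparency condition is needed. If $b\le b_*(r_*/r)^3$ outside a star of radius $r_*$, Eq.~(\ref{Fbounds}) gives $\tau_0\le\alpha b_*r_*/(3\pi)$ on any straight ray outside the star. For $10^{11}$ Tesla and 12 km this is about $0.7\ \mu$s, in line with Refs.~\cite{Denisov,AbuAjamieh}. Grazing passages by $10^4$ such stars add up to less than 10 ms.

\section{Discussion and Conclusions}

Refraction and absorption in the magnetized vacuum come from the same electron loop, and we have found how much of the first is compatible with a given amount of the second. We draw the following conclusions.

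1. The detection of high-energy photons limits the vacuum delay without any model for the geometry of the field or the number of magnetars. For GRB 221009A the limit changes by only about a quarter when the allowed field is raised from $10^6$ to $10^8$ Tesla.

2. On the path of these photons, the mechanism of Ref.~\cite{BCT} cannot produce a lag of hours behind neutrinos. Even if $10^{11}$ Tesla were allowed everywhere on the path, the delay would stay below the lower end of the range proposed there. The separate argument of that work, that particles of different energy need not leave the source together, is not affected.

3. A linear LIV at the Planck scale would shift 1 TeV photons from this burst by about 5 s. For $B_m\le10^8$ Tesla, Eq.~(\ref{allenergies}) limits the relative vacuum lag between any two spectra of the form considered to less than 1 ms. Such fields can neither imitate nor hide a signal of that size.

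4. The limits concern the rays on which the photons of energy $E$ arrive, from the place where they are emitted. They do not cover deeper regions of the source, or delays caused by plasma or new particles. The inequalities and their sharpness are statements of first order in $\alpha$. At higher orders the threshold singularities are modified \cite{Shabad}, but our lower bound on the absorption makes no use of them. Photon splitting \cite{Adler} adds to the opacity, and may lower the delay that can actually be attained.

\end{document}
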